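\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Levi-flat hypervarieties without compact leaves]
{Levi-flat hypervarieties in complex projective space without compact leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 2$ we construct an irreducible real-analytic Levi-flat hypervariety in $\bP^n$ all of whose leaves are Zariski dense. In $\bP^3$ we construct one that contains no algebraic surface and whose leaves, once continued, are dense in the hypersurface. In the positive direction, we prove Chow's theorem for compact leaves through a common point, with no hypothesis on first integrals or on the singular set. Finally, we find the sharp relation between the rank of an algebraic Levi-flat hypervariety and the dimension of its degenerate singularities.
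\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide whether the leaves of a singular real-analytic Levi-flat hypersurface in $\bP^n$ have to be algebraic. We show that in no dimension $n\geq2$ do they have to be. We also prove two results on degenerate singularities, one analytic and one algebraic.

We use the language of Lebl~\cite{L12}. A \emph{subvariety} is a closed set given locally by real-analytic equations. It is \emph{irreducible} if it is not the union of two smaller subvarieties. A \emph{hypervariety} $H\subset\bP^n$ is a subvariety of real dimension $2n-1$, and $H^*$ is the set of points near which $H$ is a real-analytic hypersurface. We call $H$ \emph{Levi-flat} if $H^*$ is foliated by complex hypersurfaces, the \emph{leaves}. A leaf is \emph{compact} if it lies in a complex algebraic hypersurface. Otherwise it is Zariski dense.

The singular set of $H$ may cut the leaves into pieces, so we need one more term. Let $\Omega$ be a connected complex manifold of dimension $n-1$, and let $V$ be a complex hypersurface. If a holomorphic map $\Omega\to\bP^n$ takes some nonempty open set biholomorphically onto an open subset of $V$, we call its image a \emph{continuation} of $V$.

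Lins Neto~\cite{LN} showed that a Levi-flat hypervariety in $\bP^n$, $n\geq3$, must be singular. Lebl~\cite{L12} proved an analogue of Chow's theorem: an irreducible Levi-flat hypervariety with infinitely many compact leaves and local meromorphic first integrals is semialgebraic. Fern\'andez-P\'erez, Mol and Rosas~\cite{FMR} obtained this conclusion when all leaves are compact and the singular set has dimension at most $2n-4$. Sc\'ardua~\cite{S} gave further criteria for hypervarieties tangent to a foliation.

Nonalgebraic examples are known in $\bP^2$. Lebl~\cite{L15} found one whose leaves are lines, and Alkateeb and Rebelo~\cite{AR} obtained examples with dense leaves from Riccati foliations. These do not extend to higher dimension by taking cones, because a complex cone that is real-analytic at its vertex is algebraic \cite[\S2]{L12}. For $n\geq3$ we know of no example in the literature that is not contained in a real-algebraic hypersurface. Our main result is the following.

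\begin{thm}\label{main}
For every $n\geq2$ there exists an irreducible Levi-flat hypervariety $H\subset\bP^n$ with no compact leaves. It contains exactly two irreducible complex algebraic hypersurfaces; they are hyperplanes and lie in the singular set. No real-algebraic hypersurface contains $H$.
\end{thm}

In dimension three even the two hyperplanes can be avoided.

\begin{thm}\label{dense}
\begin{enumerate}[(i)]
\item There exists an irreducible Levi-flat hypervariety $H\subset\bP^3$ that contains no complex algebraic surface, and in which every leaf has a continuation dense in $\overline{H^*}$.
\item For every $n\geq2$ there exists an irreducible Levi-flat hypervariety in $\bP^n$ with a leaf that has a continuation whose closure is of real dimension $2n-1$.
\end{enumerate}
\end{thm}

It is easy to produce closed Levi-flat sets with such leaves, by projecting a smooth example from another projective manifold. The difficulty is to make the image real-analytic. Along the branch locus the image looks like a Whitney umbrella \cite{B,L15}. Any subvariety containing it must contain the stick of the umbrella together with its whole analytic continuation, and there is no reason for that continuation to be closed.

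We use first integrals built from elliptic integrals with rectangular period lattices. The leaves are then transcendental, while the sticks either close up or stay in a real-algebraic set. The hypersurface underlying Theorem~\ref{main} is of the type introduced by Nemirovskii~\cite{N} in elliptic surfaces. Absorbing a stick into an algebraic set is a device from~\cite{L15}.

In the examples of Theorems~\ref{main} and~\ref{dense}(i), all leaves continue through a common point. For compact leaves, this property alone forces algebraicity.

\begin{thm}\label{chow}
Let $H\subsetneq\bP^n$, $n\geq2$, be a subvariety, let $p\in H$, and let $d\geq1$. The irreducible complex hypersurfaces of degree $d$ that lie in $H$ and pass through $p$ are all contained in one real-algebraic hypersurface.

In particular, suppose $H$ is a Levi-flat hypervariety and $U$ is a component of $H^*$. If uncountably many leaves of $U$ lie in irreducible algebraic hypersurfaces through $p$, then $U$ is contained in a real-algebraic hypersurface.
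\end{thm}

Algebraicity was known when the leaves belong to a pencil \cite[\S5]{L12} or are hyperplanes \cite{L15}.

Now let $H$ be algebraic, with defining bihomogeneous polynomial $P$. Its \emph{rank} is the least $r$ such that $P=\sum_{j=1}^r\pm|p_j|^2$ with holomorphic polynomials $p_j$. A point $q$ is a \emph{degenerate singularity} if $\rho(\,\cdot\,,\bar q)\equiv0$ for every local defining function $\rho$. A point on infinitely many complex hypersurfaces in $H$ is such a singularity \cite[\S4]{L12}. Lebl \cite[Theorem~1.2]{L12} found a variety of dimension at least $n-r$ on which the global condition $P(\,\cdot\,,\bar q)\equiv0$ holds. The correct codimension is logarithmic in $r$.

\begin{thm}\label{rank}
Let $H\subset\bP^n$ be an algebraic Levi-flat hypervariety of rank $r$, and let $1\leq k\leq n$. If $r<\binom{2k}{k}$, then $H$ contains a complex subvariety of dimension at least $n-k$ consisting of degenerate singularities. The bound is sharp for all $k$ and $n$. In particular, the least rank of an algebraic Levi-flat hypervariety in $\bP^n$ without degenerate singularities is $\binom{2n}{n}$.
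\end{thm}

We leave two questions open. We do not know whether Theorem~\ref{dense}(i) has an analogue for $n\geq4$. Nor do we know whether, for $n\geq3$, compact leaves without a common point force algebraicity.

The paper is arranged as follows. In \S\ref{basic} we prove two lemmas for constructing hypervarieties. Theorem~\ref{main} is proved in \S\ref{nocompact} and Theorem~\ref{dense} in \S\ref{densesec}. The last two sections prove Theorems~\ref{chow} and~\ref{rank}, and do not depend on the constructions.

\section{Basic properties}\label{basic}

We use two standard facts. First, if a real-analytic map from a connected manifold sends a nonempty open set into a subvariety, then its whole image lies in that subvariety. Second, if $\rho(z,\bar z)$ vanishes on a connected complex submanifold $V$, then $\rho(z,\bar\zeta)=0$ for $z,\zeta\in V$, wherever the complexification is defined. We refer to the second fact as \emph{polarization}.

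Our local equations come from the next lemma.

\begin{lemma}\label{norm}
Let $X$ be a complex manifold of dimension $n$, and let $\pi\colon X\to\bP^n$ be holomorphic with discrete fibers. Let $\xi,\xi'\in\pi^{-1}(p)$. Let $F(\eta,\bar\eta')$ be holomorphic in $(\eta,\bar\eta')$ for $\eta$ near $\xi$ and $\eta'$ near $\xi'$. There are arbitrarily small neighborhoods $V,V',U$ of $\xi,\xi',p$ such that
\[
\{z\in U : F(\eta,\bar\eta')=0\text{ for some }\eta\in V,\ \eta'\in V'\text{ over }z\}
\]
is a subvariety of $U$. If $\xi=\xi'$, we may take $V=V'$.
\end{lemma}

\begin{proof}
Choose the neighborhoods so that $V\to U$ and $V'\to U$ are finite branched coverings. Counting preimages with multiplicity, put
\[
\rho(z,\bar\zeta)=\prod_{\eta\in V\cap\pi^{-1}(z)}\ \prod_{\eta'\in V'\cap\pi^{-1}(\zeta)}F(\eta,\bar\eta').
\]
This function is continuous, and it is holomorphic in $(z,\bar\zeta)$ off the branch loci. Hence it is holomorphic everywhere. The set in question is $\{\rho(z,\bar z)=0\}$.
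\end{proof}

Let $\Omega$ be a connected complex manifold of dimension $n-1$. By a \emph{family of leaves} we mean a real-analytic map $\varphi\colon\R\times\Omega\to\bP^n$ of generic rank $2n-1$ that is holomorphic in the second variable. We write $N_t=\varphi(t,\Omega)$, and we let $M$ be the closure of the image of $\varphi$.

\begin{lemma}\label{hull}
Let $\varphi$ be a family of leaves and let $H_1\supset M$ be a subvariety of $\bP^n$. Suppose that, outside some complex algebraic hypersurface, $H_1$ is locally contained in a countable union of sets $\{f=\bar g\}$, with $f,g$ holomorphic and $f$ nonconstant. Then there is an irreducible Levi-flat hypervariety $H\subset H_1$ with $M\subset\overline{H^*}$. Moreover, some $N_t$ is a continuation of a leaf of $H$.
\end{lemma}

\begin{proof}
We first show that subvarieties of $\bP^n$ satisfy the descending chain condition. A subvariety $W$ has a finite partition into connected subanalytic real-analytic submanifolds \cite{BM}. List the numbers of pieces of dimension $2n,2n-1,\dots,0$, and let $\nu(W)$ be the lexicographically least such list.

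Let $W'\subsetneq W$ be a subvariety. Each piece of $W$ either lies in $W'$ or meets $W'$ in a subanalytic set of smaller dimension. The second case occurs at least once. Partitioning these intersections shows that $\nu(W')<\nu(W)$, which proves the chain condition.

Let $H$ be minimal among the subvarieties of $H_1$ that contain $M$. If $H$ is the union of two subvarieties, one of them contains the image of an open set under $\varphi$. That one contains $M$, so it equals $H$. Thus $H$ is irreducible.

A set $\{f=\bar g\}$ has no interior, so $\dim H=2n-1$ by Baire's theorem. Suppose a real hypersurface lies in $\{f=\bar g\}$, and let $Y$ be a tangent vector to it of type $(1,0)$. Then $Yf=Y\bar g=0$. Where $df\neq0$, the hypersurface is therefore foliated by level sets of $f$. By Baire's theorem again, the Levi form vanishes on a dense subset of $H^*$, and hence on all of $H^*$.

Finally, $\dim(H\setminus H^*)\leq2n-2$. So the points at which $\varphi$ is an immersion into $H^*$ are dense in $\R\times\Omega$. This gives the remaining two claims.
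\end{proof}

We now fix notation for elliptic functions. Let $\Lambda=a\Z+i\Z$ with $a>0$, and let $\wp\colon\C\to\bP^1$ be its Weierstrass function. We identify $[s_0:s_1]$ with $s_1/s_0$. Write $\wp=[\theta_0:\theta_1]$, where $\theta=(\theta_0,\theta_1)\colon\C\to\C^2\setminus\{0\}$ is entire; for instance, $\theta=(\sigma^2,\sigma^2\wp)$. We have $\wp(u)=\wp(u')$ exactly when $u'\equiv\pm u$ modulo $\Lambda$. Also $\overline{\wp(u)}=\wp(\bar u)$, because $\bar\Lambda=\Lambda$. Consequently
\begin{equation}\label{real}
\wp(u)\in\RP^1\iff \Re u\in\tfrac a2\Z\ \text{ or }\ \Im u\in\tfrac12\Z .
\end{equation}

\section{Hypervarieties without compact leaves}\label{nocompact}

In this section we prove Theorem~\ref{main}. Take $\Lambda=\Z+i\Z$. Identify $z\in\bP^n$ with the polynomial $z_0T^n+z_1T^{n-1}+\dots+z_n$, which has $n$ roots in $\bP^1$. Let
\begin{equation}\label{X}
X=\{(z,u)\in\bP^n\times\C:\wp(u)\text{ is a root of }z\}.
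\end{equation}
This is a bundle of hyperplanes over $\C$, so it is a manifold of dimension $n$. Its projection $\pi$ to $\bP^n$ is surjective and has discrete fibers.

Let $H_1$ be the set of $z\in\bP^n$ such that
\begin{equation}\label{H1}
z_n\bar z_0\,e^{2\pi u}=\bar z_nz_0\,e^{2\pi\bar u'}\qquad\text{for some }(z,u),(z,u')\in X.
\end{equation}
The set $H_1$ contains the hyperplanes $\{z_0=0\}$ and $\{z_n=0\}$. Away from them, put $R=z_n/z_0$. Then the equation reads
\begin{equation}\label{H1b}
Re^{2\pi u}=\overline{Re^{2\pi u'}} .
\end{equation}
The pairs with $u'=u$ give the hypersurface we want. The other pairs are included to account for its sticks.

\begin{lemma}
$H_1$ is a subvariety of $\bP^n$.
\end{lemma}

\begin{proof}
We claim that in \eqref{H1} we may require $u$ and $u'$ to lie in the closed unit square $Q$. This is clear if $z_0z_n=0$. Otherwise, taking absolute values gives $\Re u=\Re u'$. The equation is preserved if we add the same integer to $u$ and $u'$, or add an element of $i\Z$ to either one. The claim follows.

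Fix $p\in\bP^n$ and an affine chart around it. There are finitely many points $(p,u)\in X$ with $u\in Q$. To each ordered pair of them apply Lemma~\ref{norm} with
\[
F\bigl((z,u),\overline{(\zeta,u')}\bigr)=z_n\bar\zeta_0e^{2\pi u}-\bar\zeta_nz_0e^{2\pi\bar u'}.
\]
We obtain finitely many subvarieties near $p$, each contained in $H_1$. By the claim and the compactness of $Q$, their union contains every point of $H_1$ close enough to $p$.
\end{proof}

Next we parametrize the leaves. Let $\Sigma$ be the set of zeros and poles of $\wp$, and let $\Omega=(\C\setminus\Sigma)\times\C^{n-2}$. For $s\in\C^2\setminus\{0\}$ and $(u,q)\in\Omega$, define a point of $\bP^n$ by
\begin{equation}\label{psi}
\psi(s,u,q)=\bigl(T-\wp(u)\bigr)\Bigl(s_0T^{n-1}+q_1T^{n-2}+\dots+q_{n-2}T-\frac{s_1}{\wp(u)}\Bigr).
\end{equation}
It has $\wp(u)$ as a root, and $(z_0,z_n)=s$. For $t\in\C$ put
\[
\varphi(t,u,q)=\psi\bigl((1,te^{-2\pi u}),u,q\bigr),\qquad N_t=\varphi(t,\Omega).
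\]
Then $(t,u,q)$ are holomorphic coordinates on the open subset $\{z_0\neq0,\ u\notin\Sigma\}$ of $X$, with $t=Re^{2\pi u}$. In particular, the function $Re^{2\pi u}$ is not locally constant, and the restriction of $\varphi$ to real $t$ is a family of leaves in $H_1$.

\begin{lemma}\label{zar}
Let $V\subset H_1$ be a connected complex submanifold of dimension $n-1$ that is not contained in $\{z_0z_n=0\}$. Then $V$ is Zariski dense in $\bP^n$.
\end{lemma}

\begin{proof}
Replace $V$ by a small open subset on which $z_0z_n\neq0$ and on which the solutions $u$ of $(z,u)\in X$ form a countable set of holomorphic functions. None of them takes a value in $\Sigma$. By Baire's theorem, after shrinking $V$ once more, one pair of these functions satisfies \eqref{H1b} on all of $V$. The left side of \eqref{H1b} is holomorphic and the right side is antiholomorphic. Thus $Re^{2\pi u}$ equals a constant $t\neq0$ on $V$.

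The coordinates $(u,q)$ now define an injective holomorphic map $V\to\Omega$, whose image is open. So $N_t$ is a continuation of $V$, and a homogeneous polynomial $g$ that vanishes on $V$ vanishes on $N_t$.

Since $\varphi(te^{2\pi},u+1,q)=\varphi(t,u,q)$, we have $N_{te^{2\pi m}}=N_t$ for every $m\in\Z$. Hence for fixed $(u,q)$ the polynomial $\tau\mapsto g(\varphi(\tau,u,q))$ has infinitely many zeros. It follows that $g\circ\varphi\equiv0$ on $\C\times\Omega$, and so $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{H1b}, Lemma~\ref{hull} applies. It gives an irreducible Levi-flat hypervariety $H$ with $M\subset H\subset H_1$.

Let $p$ be a generic point of one of the two hyperplanes. Near $p$ there is a holomorphic function $u$ such that $\wp(u)$ is a root different from $0$ and $\infty$. Since $n\geq2$, this function is nonconstant on the hyperplane, so we may assume $e^{4\pi u(p)}\notin\R$. One of $R$ and $1/R$ is a local equation of the hyperplane. Therefore
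\[
\{Re^{2\pi u}\in\RP^1\}\qquad\text{and}\qquad\{Re^{-2\pi u}\in\RP^1\}
\]
are smooth real hypersurfaces near $p$ that contain the hyperplane and are transverse at $p$. Both lie in $M$, because $\wp(-u)=\wp(u)$. So $p$ is a singular point of $H$. The singular set is closed, and thus it contains both hyperplanes.

By Lemma~\ref{zar}, every leaf is Zariski dense and $H$ contains no other irreducible algebraic hypersurface. Finally, suppose a bihomogeneous polynomial $P(z,\bar z)$ vanishes on $H$. By polarization, $P(z,\bar\zeta)=0$ for $z$ and $\zeta$ in a piece of a leaf. That piece is Zariski dense, so $P=0$.
\end{proof}

For each $t$, the map $\varphi(t,\,\cdot\,)$ extends holomorphically across $u=0$, and its value at $(u,q)=(0,0)$ is $[0:1:0:\dots:0]$. So all the leaves continue through this point, and Theorem~\ref{chow} fails in every dimension without compactness.

\section{Hypervarieties with dense leaves}\label{densesec}

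Fix $a_1,a_2>0$ with $a_1/a_2$ irrational. Let $\Lambda_j=a_j\Z+i\Z$, and let $\wp_j$ and $\theta^{(j)}$ be the associated functions. In $\bP^1\times\bP^1$ consider the compact set
\[
M_0=\bigl\{(\wp_1(u),\wp_2(v)):\Im(u+v)=\tfrac14\bigr\}.
\]
For any choice of $u$ and $v$,
\begin{equation}\label{M0}
(\wp_1(u),\wp_2(v))\in M_0\iff \Im u\pm\Im v\in\tfrac14+\tfrac12\Z\ \text{ for one of the signs}.
\end{equation}
Let $K_j=\wp_j(\R+\frac i4)$. Then $\wp_j(u)\in K_j$ exactly when $\Im u\in\frac14+\frac12\Z$. Put
\[
A_0=(K_1\times\RP^1)\cup(\RP^1\times K_2).
\]

The equations come from the addition law. The image of $\{w_1+w_2+w_3=0\}\subset(\C/\Lambda_j)^3$ under $\wp_j\times\wp_j\times\wp_j$ is an algebraic surface in $(\bP^1)^3$. It is the zero set of a trihomogeneous polynomial $\Phi_j$, of positive degree in each of its three arguments. Thus $\Phi_j$ vanishes at $(\wp_j(w_1),\wp_j(w_2),\wp_j(w_3))$ exactly when $w_1\pm w_2\pm w_3\in\Lambda_j$ for some signs. For example, for $s\in\C^2$,
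\begin{equation}\label{K}
\Phi_j\bigl(s,\bar s,\theta^{(j)}(\tfrac i2)\bigr)=0\iff s=0\ \text{ or }\ [s]\in K_j .
\end{equation}

\begin{lemma}\label{ell}
Let $\pi\colon X\to\bP^n$ be as in Lemma~\ref{norm}. Let $u$ be a holomorphic function on $X$, let $s=(s_0,s_1)$ be a pair of linear forms, and let $\xi\in X$. There are arbitrarily small neighborhoods $V$ of $\xi$ and $U$ of $\pi(\xi)$ for which the following set $Z$ is a subvariety of $U$.

A point $z$ belongs to $Z$ if $s(z)=0$. If $[s(z)]=\wp_2(v)$, it belongs to $Z$ when the values $u,u'$ at some two points of $V$ over $z$, possibly equal, satisfy one of the conditions
\begin{enumerate}[(a)]
\item $\Re(u-u')=0$ and $\Im(u+u')\pm2\Im v\in\frac12+\Z$;
\item $\Im(u+u')\in\frac12+\Z$ and $\Re(u-u')\pm2\Re v\in a_2\Z$.
\end{enumerate}
If $u'=u$, then \textup{(a)} is equivalent to $(\wp_1(u),\wp_2(v))\in M_0$. If $\wp_1(u')=\wp_1(u)$, then each of \textup{(a)} and \textup{(b)} implies $(\wp_1(u),\wp_2(v))\in M_0\cup A_0$.
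\end{lemma}

\begin{proof}
In an affine chart, apply Lemma~\ref{norm} with $\xi'=\xi$ and
\[
F(\eta,\bar\eta')=\Phi_2\Bigl(s(\pi\eta),\ \overline{s(\pi\eta')},\ \theta^{(2)}\bigl(\tfrac i2+u(\eta)-\overline{u(\eta')}\bigr)\Bigr).
\]
Let $\eta,\eta'$ lie over $z$. If $s(z)=0$, then $F=0$. Otherwise $F=0$ exactly when $v\pm\bar v\pm\kappa\in\Lambda_2$, where
\[
\kappa=\Re(u-u')+i\bigl(\tfrac12+\Im(u+u')\bigr).
\]
We may assume $|u-u'|<a_2$. Separating real and imaginary parts, the choice $v-\bar v$ gives (a), and the choice $v+\bar v$ gives (b).

Suppose $u'=u$. Then (a) is the condition in \eqref{M0}. Condition (b) gives $\wp_1(u)\in K_1$ and, by \eqref{real}, $\wp_2(v)\in\RP^1$.

Suppose $u'\neq u$ and $\wp_1(u')=\wp_1(u)$. If $V$ is small, this forces $u+u'=2u(\xi)\in\Lambda_1$. Then $\Im(u+u')\in\Z$, so (b) cannot hold. Condition (a) gives $\Re u\in\frac{a_1}2\Z$ and $\Im v\in\frac14+\frac12\Z$. That is, $\wp_1(u)\in\RP^1$ and $\wp_2(v)\in K_2$.
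\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}(i)]
In $\bP^3$ put $x=[z_0:z_1]$ and $y=[z_2:z_3]$. These maps are undefined on the disjoint lines $\ell_1=\{z_0=z_1=0\}$ and $\ell_2=\{z_2=z_3=0\}$, respectively. For $S\subset\bP^1\times\bP^1$, let $J(S)$ be the union of the lines
\[
\{[\lambda\hat x:\mu\hat y]:[\lambda:\mu]\in\bP^1\},\qquad(x,y)\in S,
\]
where $\hat x,\hat y\in\C^2$ represent $x,y$. Set
\[
H_1=J(M_0)\cup J(A_0).
\]
Both projections of $M_0$ are onto, so $J(M_0)$ contains $\ell_1$ and $\ell_2$. By \eqref{K}, the set $J(A_0)$ is real-algebraic. Its dimension is $4$.

We show that $H_1$ is a subvariety. Let $p\notin\ell_1$. Apply Lemma~\ref{ell} to the manifold
\[
X=\{(z,u)\in(\bP^3\setminus\ell_1)\times\C: x(z)=\wp_1(u)\},
\]
with $s=(z_2,z_3)$ and any $\xi$ over $p$. Here $\wp_1(u)=\wp_1(u')$ for any two points over the same $z$. So the lemma gives
\[
J(M_0)\cap U\subset Z\subset H_1.
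\]
Hence $H_1$ coincides with $Z\cup J(A_0)$ near $p$. The same argument, with the two factors exchanged, applies if $p\notin\ell_2$. Every point lies off one of the two lines, so $H_1$ is a subvariety.

With $\Omega=\C\times\bP^1$, define
\[
\varphi(t,u,[\lambda:\mu])=\bigl[\lambda\,\theta^{(1)}(u):\mu\,\theta^{(2)}(t+\tfrac i4-u)\bigr].
\]
This is a family of leaves with $M=J(M_0)$. At generic points, $H_1$ is covered by sets on which $\Im(u\pm v)$ is constant, or $x$ is real, or $y$ is real. So Lemma~\ref{hull} gives an irreducible Levi-flat hypervariety $H\subset H_1$ with $M\subset\overline{H^*}$. Since $\dim J(A_0)=4$, in fact $\overline{H^*}=M$.

Shifting both $t$ and $u$ by $a_1$ shows that $N_{t+a_1}=N_t$. Shifting $t$ alone shows that $N_{t+a_2}=N_t$. The group $a_1\Z+a_2\Z$ is dense in $\R$, so every $N_t$ is dense in $M$.

Let $V\subset H_1$ be any connected complex submanifold of dimension $2$. After shrinking it, we may assume that it misses $\ell_1\cup\ell_2$, and that $x=\wp_1(u)$ and $y=\wp_2(v)$ with $u,v$ holomorphic on $V$. Suppose $V\subset J(A_0)$. Then on an open subset both $x$ and $y$ take values in real curves, so both are constant. This is impossible, because the fibers of $(x,y)$ are lines.

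Thus an open subset of $V$ lies in $J(M_0)$. By \eqref{M0} and Baire's theorem, one of the functions $u\pm v$ is constant on $V$. After changing the choice of $u$ and $v$, we have $u+v=t+\frac i4$ with $t$ real. The coordinates $(u,[\lambda:\mu])$ then embed $V$ as an open subset of $\Omega$, so $N_t$ is a continuation of $V$.

Hence every leaf has a continuation dense in $\overline{H^*}$. An irreducible algebraic surface in $H$ would contain some $N_t$, and therefore the five-dimensional set $M$. So there is no such surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}(ii)]
Define $X$, $\Omega$ and $\psi$ as in \S\ref{nocompact}, using $\wp_1$ in place of $\wp$, and let $s=(z_0,z_n)$. Let $M_1$ be the set of $z$ such that either $s(z)=0$, or $(x,[s(z)])\in M_0$ for some root $x$ of $z$.

We first construct an algebraic set that holds the sticks. Write the roots of $z$ as $\wp_1(u_1),\dots,\wp_1(u_n)$. This exhibits $\bP^n$ as the quotient of $(\C/\Lambda_1)^n$ by the group of signed permutations. Let $g_1,\dots,g_m$ be the nonconstant rational functions
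\[
z_n/z_0,\qquad\wp_1(u_j),\qquad\wp_1(u_j\pm u_k)\quad(j<k)
\]
on $(\C/\Lambda_1)^n$. The group permutes them. Therefore $\prod_{\alpha,\beta}\bigl(g_\alpha(z)-\overline{g_\beta(\zeta)}\bigr)$ is a rational function of $(z,\bar\zeta)$. Let $D\subset\bP^n$ be an algebraic hypersurface containing the branch locus and the images of the poles of the $g_\alpha$. Then
\[
A=D\cup\{z\notin D:g_\alpha=\bar g_\beta\text{ for some }\alpha,\beta\}
\]
is real-algebraic.

We claim that $H_1=M_1\cup A$ is a subvariety. Fix $p\in\bP^n$. For each root of $p$, choose a corresponding point $\xi\in X$ and apply Lemma~\ref{ell}. Near $p$, the union of the resulting sets $Z$ contains $M_1$. It remains to check that each $Z$ lies in $H_1$.

Take $z\in Z\setminus D$, with values $u,u'$ as in the lemma. If $\wp_1(u)=\wp_1(u')$, then either $z\in M_1$, or one of $\wp_1(u)$ and $z_n/z_0$ is real. If $\wp_1(u)\neq\wp_1(u')$, then by \eqref{real} condition (a) makes $\wp_1(u-u')$ real, and condition (b) makes $\wp_1(u+u')$ real. In every case $z\in M_1\cup A$, and the claim follows.

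The map
\[
\varphi(t,u,q)=\psi\bigl(\theta^{(2)}(t+\tfrac i4-u),u,q\bigr)
\]
is a family of leaves in $M_1$. By \eqref{M0} and the definition of $A$, Lemma~\ref{hull} applies. We obtain an irreducible Levi-flat hypervariety $H\supset M$ in which some leaf has a continuation $N_t$. As before, $N_{t+a_1}=N_t$. Also $N_{t+a_2}=N_t$, since this shift multiplies $\theta^{(2)}$ by a scalar and $q$ can be rescaled to match. So the closure of $N_t$ is $M$, which has dimension $2n-1$.
\end{proof}

\section{Compact leaves through a point}\label{chowsec}

The idea is that vanishing of a power series on a branch through a fixed point is an algebraic condition on the hypersurface.

\begin{proof}[Proof of Theorem~\ref{chow}]
Take $p$ to be the origin of the chart $z_0=1$. Choose a ball $B$ around $p$ and a nonzero holomorphic function $\rho(z,w)$ on $B\times B$ such that $\rho(z,\bar z)=0$ on $H\cap B$. Let $\mathcal I$ be the quasiprojective variety of irreducible forms of degree $d$, up to scale, that vanish at $p$. Write $L_f=\{f=0\}$, and let $\bar f$ be the form with conjugate coefficients.

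Let $\mathcal Z\subset\mathcal I\times\mathcal I$ be the set of pairs $(f,g)$ for which the ideal
\[
I=\bigl(f(z),g(w),\rho(z,w)\bigr)\subset\sO_{\C^{2n},0}
\]
defines a germ of dimension at least $e=2n-2$. If $f\in\mathcal I$ and $L_f\subset H$, then polarization on a branch of $L_f$ at $p$ shows that $(f,\bar f)\in\mathcal Z$.

We claim that $\mathcal Z$ is Zariski closed. Let $\mathfrak m$ be the maximal ideal. The germ has dimension at least $e$ if and only if
\[
\dim_\C\sO_{\C^{2n},0}/(I+\mathfrak m^\ell)\geq\binom{\ell+e-1}{e}\qquad\text{for all }\ell\geq1.
\]
Indeed, if the dimension is at least $e$, the associated graded ring contains a polynomial ring on $e$ linear forms, by Noether normalization. If the dimension is smaller, the left side is $O(\ell^{e-1})$. For fixed $\ell$, the inequality is an upper bound on the rank of a matrix whose entries are polynomials in the coefficients of $f$ and $g$. This proves the claim.

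Let $\mathcal W$ be an irreducible component of $\mathcal Z$, and put
\[
\mathcal T=\{(f,g,z,w)\in\mathcal W\times\bP^n\times\bP^n:f(z)=g(w)=0\}.
\]
The projection $\mathcal T\to\mathcal W$ is proper, with irreducible fibers of dimension $e$. So $\mathcal T$ is irreducible. The zero set of $\rho$ in $\mathcal T\cap(\mathcal W\times B\times B)$ meets every fiber in dimension $e$. It therefore has dimension $\dim\mathcal T$, and contains a nonempty open subset of $\mathcal T$.

On that open subset the projection $\mathcal T\to\bP^n\times\bP^n$ takes values in $\{\rho=0\}$, so its rank is less than $2n$. This algebraic map is thus not dominant. Hence some nonzero bihomogeneous polynomial vanishes on $L_f\times L_g$ for all $(f,g)\in\mathcal W$. Let $P$ be the product of these polynomials over the finitely many components $\mathcal W$. Then $P(z,\bar z)$ vanishes on every $L_f\subset H$ with $f\in\mathcal I$, and so does the real polynomial $|P(z,\bar z)|^2$.

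For the second statement, note that an irreducible algebraic hypersurface containing a leaf lies in $H$. For some $d$, uncountably many leaves of $U$ therefore lie in $\{P(z,\bar z)=0\}$. A proper subvariety of the connected manifold $U$ is a countable union of manifolds of dimension at most $2n-2$, so it contains only countably many leaves. Hence $P$ vanishes on $U$.
\end{proof}

\section{Rank and degenerate singularities}\label{ranksec}

The proof below uses the diagonal matrix argument familiar from Lov\'asz's proof~\cite{Lo} of the Bollob\'as two families theorem.

\begin{proof}[Proof of the bound in Theorem~\ref{rank}]
The leaves of an algebraic Levi-flat hypervariety are compact \cite[Corollary~2.3]{L12}. So for some $d$, the set $H$ contains infinitely many irreducible hypersurfaces of degree $d$. Among all infinite families of them, choose a family $\mathcal L$ whose equations span a vector space of least dimension. Every infinite subfamily then spans the same space. Consequently a point either lies in
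\[
B=\bigcap_{L\in\mathcal L}L
\]
or lies on only finitely many members of $\mathcal L$. The points of $B$ are degenerate singularities. It suffices to show that $\dim B<n-k$ implies $r\geq\binom{2k}k$. Here the empty set has negative dimension.

By polarization, $P(z,w)$ vanishes on $L\times\bar L$ for every $L\in\mathcal L$, where the bar denotes complex conjugation. Put
\[
G=(\bP^n\setminus B)\times(\bP^n\setminus\bar B),\qquad Z=\{P=0\}\cap G.
\]
We choose $L_1,\dots,L_{2k}\in\mathcal L$ so that, for all $j\leq2k$ and all $A\subset\{1,\dots,j\}$,
\begin{equation}\label{cut}
\dim\ Z\cap\Bigl(\bigcap_{i\in A}L_i\times\bigcap_{i\leq j,\ i\notin A}\bar L_i\Bigr)\leq2n-1-j .
\end{equation}
This holds for $j=0$. Given $L_1,\dots,L_j$, pick a point $(z,w)$ in each irreducible component of each of the sets in \eqref{cut}. The finitely many points $z$ and $\bar w$ so obtained lie outside $B$. Choose $L_{j+1}$ to miss them all. Then \eqref{cut} holds for $j+1$.

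For $A\subset\{1,\dots,2k\}$ with $|A|=k$, let $Y_A=\bigcap_{i\in A}L_i$, and let $A^c$ be the complement of $A$. We have $\dim Y_A\geq n-k>\dim B$. So $G\cap(Y_A\times\bar Y_{A^c})$ has dimension at least $2n-2k$, and by \eqref{cut} it is not contained in $Z$. Choose $z_A\in Y_A$ and $\zeta_A\in Y_{A^c}$ with $P(z_A,\bar\zeta_A)\neq0$.

If $A'\neq A$ also has $k$ elements, there is an index $i\in A\setminus A'$. Both $z_A$ and $\zeta_{A'}$ lie on $L_i$, so $P(z_A,\bar\zeta_{A'})=0$. Thus the square matrix of size $\binom{2k}k$ with entries
\[
P(z_A,\bar\zeta_{A'})=\sum_{j=1}^r\pm\,p_j(z_A)\overline{p_j(\zeta_{A'})}
\]
is diagonal and invertible. It is a sum of $r$ matrices of rank at most one, so $r\geq\binom{2k}k$.
\end{proof}

The following example shows that the bound is sharp, and completes the proof of Theorem~\ref{rank}. For $k=n=2$ it is the example of rank $6$ in \cite[\S4]{L12}.

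\begin{example}
Let $f=z_0T^k+\dots+z_k$, where $k\leq n$, and let $P=i^k\operatorname{Res}(f,\bar f)$. This is a real irreducible polynomial of bidegree $(k,k)$. It vanishes when $f$ has a root in $\RP^1$ or a pair of nonreal conjugate roots. The second condition has real codimension two. The first defines the union of the hyperplanes $\{f(t)=0\}$, $t\in\RP^1$. So $\{P=0\}$ is an algebraic Levi-flat hypervariety.

There are $\binom{2k}k$ monomials of degree $k$ in $z_0,\dots,z_k$, so the rank is at most $\binom{2k}k$. On the other hand, $\operatorname{Res}(\,\cdot\,,\bar f)$ vanishes identically only when $f=0$. All degenerate singularities therefore lie in the linear space $\{z_0=\dots=z_k=0\}$. This space has dimension $n-k-1$, and it is empty when $k=n$. By the bound just proved, the rank is exactly $\binom{2k}k$.
\end{example}

\end{document}
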